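# Hamiltonian paths with a prescribed odd cycle in every pairwise union

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovács and Soltész proved that the maximum number of Hamiltonian paths of $K_n$ with a triangle in every pairwise union equals the number of balanced bipartitions of the vertex set. We prove that the same formula holds for every fixed odd cycle, up to an exponentially small relative error. In particular, this proves their conjecture that the maximum is $2^{n-o(n)}$ for every odd cycle.

## 1. Introduction

Let $H(n,k)$ be the maximum number of Hamiltonian paths of $K_n$ such that the union of any two contains a cycle of length exactly $k$. The number of balanced bipartitions of an $n$-element set is

$$
\beta(n)=\binom{n}{(n-1)/2}\quad(n\text{ odd}),\qquad \beta(n)=\frac12\binom{n}{n/2}=\beta(n-1)\quad(n\text{ even}).
$$

Two Hamiltonian paths with the same bipartition have a bipartite union. Hence, as Körner, Messuti and Simonyi [KMS] observed,

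$$
H(n,k)\le\beta(n)\qquad\text{for odd }k. \tag{1}
$$

**Previous results.** The best lower bounds known to us are due to Kovács and Soltész.

* $H(n,3)=\beta(n)$ [KS1].
* $H(n,k)=2^{n-o(n)}$ if $k-1$ is a fixed power of two [KS2].
* For the other fixed odd $k$, $H(n,k)\ge(2-\varepsilon_k)^{n-o(n)}$, where $\varepsilon_k\to0$ as $k\to\infty$ [KS2].

In Section 5 of [KS1] they made two conjectures for every fixed odd $k\ge5$:

* **(A)** $H(n,k)=2^{n-o(n)}$.
* **(B)** $H(n,k)=\beta(n)$ for all sufficiently large $n$.

Conjecture (A) is restated in [S] and [BT]. For $k=7$ the exponential growth rate was unknown, and for $k=5$ the known estimate left a factor $2^{o(n)}$ undetermined.

**Theorem 1.** *For every odd $k\ge5$ and every $n\ge k^{60}$,*

$$
\left(1-e^{-n/k^{54}}\right)\beta(n)\ \le\ H(n,k)\ \le\ \beta(n).
$$

This proves (A) for every odd $k$. It also gives the asymptotic formula $H(n,k)=(1-o(1))\beta(n)$, uniformly over odd $k$ with $3\le k\le n^{1/60}$. For fixed $k$ it establishes (B) up to an exponentially small proportion of the bipartitions. We do not prove the exact equality in (B). The exponents $54$ and $60$ are not optimized.

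**Method.** We use a version of the merging procedure of Kovács and Soltész [KS1, KS2], which breaks a bipartition into "ladders". Our treatment of tall ladders is their Z-swapping construction. Short ladders need three new ingredients.

1. The two ends of a suitable rung are placed at distance $k-2$ along the path. Flipping the ladder then creates a $k$-cycle.
2. We tile an interval exactly with these stretched ladders, using a twisted placement to remove a divisibility obstruction.
3. A pair of vertices at distance $k-2$ in one path and distance $2$ in another gives a closed walk of length $k$, which need not be a cycle. We force it to be a cycle by controlling the numerical differences between nearby vertices.

**Parameters.** Until Section 7, $n$ is odd and $n\ge k^{27}$. The vertices are the integers $1,\dots,n$. Write

$$
k=2m+1,\qquad r=k-2=2m-1.
$$

Let $s$ be the least integer with $2^s>m$. Then $s\ge2$ and $2s\le2^s<k$. Let $D$ be the least integer with $2^D\ge k^{10}$, and put

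$$
J=s+D,\qquad \rho=2^{-D},\qquad \varepsilon=k^{-14},\qquad E=k^{-27}n\ge1.
$$

Since $\rho>k^{-10}/2$ and $k\ge5$, we have $64\varepsilon\le\rho$. Finally, let

$$
\Delta=\{0\}\cup\{\pm2^{-i}:1\le i\le D\},
$$

and let $\|\cdot\|$ denote the distance to the nearest integer.

## 2. Chains and ladders

A *colouring* is a map $x:\{1,\dots,n\}\to\{0,1\}$. It is *balanced* if it has exactly $(n+1)/2$ zeros. There are $\beta(n)$ balanced colourings.

For any colouring we construct *chains*. A chain of level $j$ is a monochromatic sequence $A=(a_1,\dots,a_h)$ of $h=2^j$ vertices. Its *label* is $a_1$, and $\overline A$ denotes its reversal. The chains of level $0$ are the $n$ single vertices.

For $j=0,1,\dots$, as long as there are chains of level $j$, do the following.

1. List the $N_j$ chains of level $j$ by increasing label. If $N_j$ is odd, set the first one aside and call it the *leftover* $L_j$.
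2. Let the remaining chains be $C_1,\dots,C_{2M_j}$, in order. For $1\le p\le M_j$, the $p$-th *pair* of level $j$ is
$$
(C_{2p-1},C_{2p})\ \text{ if }j<s,\qquad (C_p,C_{p+M_j})\ \text{ if }j\ge s.
$$
3. If the chains of a pair $(A,B)$ have the same colour, the pair *merges* into the level-$(j+1)$ chain
$$
A\overline B=(a_1,\dots,a_h,b_h,\dots,b_1).
$$
Otherwise $(A,B)$ is set aside as a *ladder* of level $j$, height $h$ and label $a_1$. Its *sides* are $A$ and $B$, and its $i$-th *rung* is $\{a_i,b_i\}$.

A ladder is *short* if $j<s$, equivalently if $h\le m$. Otherwise it is *tall*. Let $\ell_j$ be the number of ladders of level $j$.

The ladders and leftovers partition the vertex set. Every chain is a consecutive part, possibly reversed, of a leftover or of a side of a ladder.

The *shape* of $x$ is the record of which pairs merge. It determines all chains, ladders and leftovers. The part of the record below level $j$ already determines the pairs of level $j$.

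**Lemma 2.** *If $x$ is balanced, its leftovers are exactly $L_0,\dots,L_g$ for some $g\ge0$. The chain $L_g$ has colour $0$, and the other leftovers have colour $1$.*

*Proof.* Each ladder has equally many zeros and ones, so the leftovers together have one more zero than ones. Let $g$ be the highest level of a leftover. The other leftovers have at most $2^g-1$ vertices in total, so $L_g$ has colour $0$. The excess of zeros is then at least $2^g-(2^g-1)=1$. Equality forces all of $L_0,\dots,L_{g-1}$ to exist and have colour $1$. ∎

Let $x$ be balanced, and let $T_j$ consist of the first $2^j$ vertices of $L_g$. For $j<g$ we have $T_{j+1}=T_j\overline{B_j}$ for some pair $(T_j,B_j)$ of level $j$. Thus

$$
L_g=T_0\,\overline{B_0}\,\overline{B_1}\cdots\overline{B_{g-1}}. \tag{2}
$$

Call two vertices *mates* if they form a rung of a ladder, or if they are the $i$-th vertices of $L_j$ and $B_j$ for some $i$ and some $j<g$.

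## 3. Regular colourings

Call a colouring *regular* if, for every $j<J$ and every $p\le M_j$, the number of merging pairs among the first $p$ pairs of level $j$ is within $E$ of $p/2$. Regularity depends only on the shape.

**Lemma 3.** *At most $2n\,e^{-2n/k^{54}}\,2^n$ colourings are not regular.*

*Proof.* Choose one of the $2^n$ colourings uniformly at random, and condition on the outcomes below level $j$. This prescribes the colouring up to complementation on each ladder and leftover found so far and on each chain of level $j$. It imposes no other condition. The outcomes at level $j$ are therefore independent fair coin tosses.

By Hoeffding's inequality [H], the number of heads in $p\le n$ fair tosses differs from $p/2$ by more than $E$ with probability at most $2e^{-2E^2/n}$. Since $M_j\le n/2^{j+1}$, a union bound over $p$ and $j$ proves the lemma. ∎

For a regular colouring, the numerical values of the vertices in a chain are predictable. Put

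$$
\alpha_j=2^{j+\min(j,s)}\quad(0\le j\le J),\qquad
\kappa_j=\begin{cases}0,&j<s,\\2^{s-j-1},&s\le j<J.\end{cases}
$$

Then $\kappa_j\in\Delta$ and $\alpha_{j+1}\ge2\alpha_j$. Also $\alpha_J=2^{2s+D}\le k^{13}$, so

$$
E\alpha_j\le\varepsilon n\qquad(j\le J). \tag{3}
$$

**Lemma 4.** *Let $x$ be regular, and order the chains and the ladders of each level by label.*

**(a)** *$|N_j-n/4^j|\le2E$ for $j\le J$, and $|\ell_j-n/4^{j+1}|\le2E$ for $j<J$.*

**(b)** *For $j\le J$, the label of the $i$-th chain of level $j$ is within $5E\alpha_j$ of $\alpha_ji$. For $j<J$, the label of the $i$-th ladder of level $j$ is within $5E\alpha_{j+1}$ of $\alpha_{j+1}i$.*

**(c)** *Every pair $(A,B)$ of level $j<J$ satisfies $|b_1-a_1-\kappa_jn|\le12E\alpha_j$.*

**(d)** *There are numbers $\gamma_{j,i}$, equal to zero for $j\le s$, such that every chain $A$ of level $j\le J$ satisfies $|a_i-a_1-\gamma_{j,i}n|\le12E\alpha_j$ for all $i$.*

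*Proof.* (a) We have $N_0=n$. If $|N_j-n/4^j|\le2E$, then $M_j=\lfloor N_j/2\rfloor$ satisfies

$$
\left|M_j-\frac{n}{2\cdot4^j}\right|\le2E. \tag{4}
$$

For $j<J$, both $N_{j+1}$ and $\ell_j$ are within $E$ of $M_j/2$. Part (a) follows by induction.

(b) The statement for chains is trivial at level $0$. Assume it at a level $j<J$. Suppose that the $i$-th merging pair, or the $i$-th ladder, is the $p$-th pair $(A,B)$ of that level. Regularity gives $|p-2i|\le2E$.

The rank of $A$ among all chains of level $j$ is $2p-1$ or $2p$ if $j<s$, and is $p$ or $p+1$ if $j\ge s$. In both cases it is within $4E+1\le5E$ of $(\alpha_{j+1}/\alpha_j)i$. Hence

$$
|a_1-\alpha_{j+1}i|\le10E\alpha_j\le5E\alpha_{j+1}.
$$

(c) If $j<s$, the ranks of $A$ and $B$ differ by one, so (b) gives $|b_1-a_1|\le11E\alpha_j$. If $j\ge s$, they differ by $M_j$, so $|b_1-a_1-\alpha_jM_j|\le10E\alpha_j$. In this case use (4) and the identity $\alpha_j/(2\cdot4^j)=\kappa_j$.

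(d) Put $\gamma_{0,1}=0$. For $h=2^j$ and $1\le i\le h$, put

$$
\gamma_{j+1,i}=\gamma_{j,i},\qquad \gamma_{j+1,\,2h+1-i}=\kappa_j+\gamma_{j,i}.
$$

By (c) and induction, the error for a chain $A\overline B$ is at most $24E\alpha_j\le12E\alpha_{j+1}$. ∎

**Lemma 5.** *If $x$ is regular and balanced and $v,w$ are mates, then $(w-v)/n$ is within $2\rho$ of an element of $\Delta$.*

*Proof.* We use (3) throughout. By Lemma 4(d), any two chains $A,B$ of the same level $j\le J$ satisfy

$$
|(b_i-a_i)-(b_1-a_1)|\le24\varepsilon n. \tag{5}
$$

By Lemma 4(a) and (b), every chain of level $J$ has label at most

$$
\alpha_J(n/4^J+2E)+5E\alpha_J\le(\rho+7\varepsilon)n.
$$

The same bound holds for the label of every leftover. Indeed, a leftover of level at most $J$ is first in its list, so its label is at most $6\varepsilon n$. A leftover of higher level has the label of a chain of level $J$.

Since $\Delta=-\Delta$, we may assume that $v=a_i$ and $w=b_i$, where $(A,B)$ is either a ladder of level $j$ or equal to $(L_j,B_j)$. There are three cases.

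* Suppose $j\ge J$. A chain of level $j$ is a concatenation of chains of level $J$, each read forwards or backwards according to a pattern that depends only on $j$. So $v$ and $w$ have the same index in two chains of level $J$. By (5), $|w-v|\le(\rho+31\varepsilon)n$.
* Suppose $j<J$ and $(A,B)$ is a ladder. Lemma 4(c) and (5) give $|w-v-\kappa_jn|\le36\varepsilon n$.
* Suppose $j<J$ and $(A,B)=(L_j,B_j)$. The chain $T_j$ has the label of $L_g$, so the labels of $T_j$ and $L_j$ differ by at most $(\rho+7\varepsilon)n$. Lemma 4(c) for the pair $(T_j,B_j)$, together with (5), gives $|w-v-\kappa_jn|\le(\rho+43\varepsilon)n$.

Each error is at most $2\rho n$. ∎

## 4. Packing the short ladders

### Slots and blocks

A *slot* of level $j<s$ assigns two integer positions of opposite parity to each rung of a ladder of height $h=2^j$. We use two kinds.

* The *straight slot at $p$* assigns $\{p+2i,\ p+2i+r\}$ to rung $h-i$, for $0\le i<h$.
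* The *twisted slot at $p$* exists only for $h=2$. It assigns $\{p,p+r\}$ to rung $2$ and $\{p+2,p+r-2\}$ to rung $1$.

Both kinds have the following properties.

**(S1)** The leftmost position is $p$, and the last rung receives $\{p,p+r\}$.

**(S2)** The even positions of two consecutive rungs differ by $2$, and so do their odd positions.

A *block* is an interval of positions partitioned into slots. We describe blocks starting at $0$ and translate them later.

A *standard block* has $2r$ positions, split into the $r$ pairs $\{p,p+r\}$ with $0\le p<r$. The $m$ pairs with $p$ even form one *bin*, and the $m-1$ pairs with $p$ odd form another. Any $2^j$ consecutive pairs of a bin form a straight slot of level $j$.

A *reduced block* has the $2(r-1)$ positions $0,\dots,4m-5$. Its slots depend on the parity of $m$.

* For even $m$, take twisted slots at $0,4,\dots,2m-4$. They cover the even positions from $0$ to $2m-2$ and the odd positions from $2m-3$ to $4m-5$. Straight slots of level $0$ at $1,3,\dots,2m-5$ cover the rest. (There are none of these if $m=2$.)
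* For odd $m$, take twisted slots at $1,5,\dots,2m-5$. They cover the odd positions from $1$ to $2m-3$ and the even positions from $2m-2$ to $4m-6$. Straight slots of level $0$ at $0,2,\dots,2m-4$ cover the rest.

Number the slots of each block by their leftmost positions. If the $i$-th slot has level $j$, its *type* is $(j,i)$. All types lie in

$$
U=\{0,\dots,s-1\}\times\{1,\dots,r\},
$$

and $|U|\le k^2$. Different slots of one block have different types.

### Offsets

**Lemma 6.** *There are real numbers $\lambda_u$, for $u\in U$, such that whenever $u\ne u'$:*

**(i)** *$\|\lambda_{u'}-\lambda_u-\delta\|>3\rho$ for every $\delta\in\Delta$;*

**(ii)** *$\|(\lambda_{u'}-\lambda_u)-(\lambda_{w'}-\lambda_w)\|>3\rho$ for all $w\ne w'$ in $U$ with $(w,w')\ne(u,u')$.*

*Proof.* Choose the $\lambda_u$ independently and uniformly modulo $1$. Each expression above is a nonzero integer linear form in these variables plus a constant, so it is uniform modulo $1$. Each condition therefore fails with probability $6\rho$.

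There are at most $k^4(2D+1)+k^8\le2k^8$ conditions, and $12k^8\rho\le12/k^2<1$. So some choice satisfies all of them. ∎

Fix these numbers once and for all. They do not depend on the colouring.

**Lemma 7.** *For every regular shape, there is a collection of blocks and a level-preserving bijection between the short ladders and the slots of these blocks, with the following property. If vertices $v,v'$ lie in ladders assigned to slots of types $u,u'$ in the same block, where possibly $u=u'$, then*

$$
\left\|\frac{v'-v}{n}-(\lambda_{u'}-\lambda_u)\right\|\le\rho. \tag{6}
$$

*Proof.* By Lemma 4(a) and $4^s<k^2$, we have $\ell_j\ge n/(2k^2)\ge k^2$ for all $j<s$.

*Step 1: blocks with exactly $\ell_j$ slots of each level $j<s$.*

Let $R=\sum_{j<s}2^j\ell_j$ be the total number of rungs in short ladders. Choose $q\in\{0,\dots,r-1\}$ with $q(r-1)\equiv R\pmod r$, and take $q$ reduced blocks. Together they have at most $k^2$ slots.

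For each $1\le j<s$, put the remaining slots of level $j$ into standard blocks. With $h=2^j$, each such block receives $\lfloor m/h\rfloor$ of them in its first bin and $\lfloor(m-1)/h\rfloor$ in its second, packed from the left. One last block may receive fewer. Complete all these blocks with slots of level $0$.

In each of these blocks, except possibly the last, the level-$j$ slots hold at least $m$ rungs. This is clear if $h=m$. If $h<m$, it follows from the inequality $h\lfloor t/h\rfloor\ge(t+1)/2$ for integers $t\ge h$. Such a block needs at most $m-1$ slots of level $0$, which is less than the number of its other rungs.

The number of level-$0$ slots used so far is therefore at most

$$
\sum_{j=1}^{s-1}2^j\ell_j+2k^2
\ \le\ \frac n4-\frac{n}{2^{s+1}}+2kE+2k^2
\ \le\ \frac n4-2E\ \le\ \ell_0.
$$

Here we used Lemma 4(a), $2^{s+1}<2k$ and $n=k^{27}E$. By the choice of $q$, the number of level-$0$ slots still needed is divisible by $r$. Supply them with standard blocks consisting only of level-$0$ slots.

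The blocks have at most $2s<k$ different layouts.

*Step 2: assigning the ladders.*

Suppose a layout is used by $t$ blocks, and number them $1,\dots,t$. Give the slot of type $u$ in block number $b$ the *target*

$$
b/t+\lambda_u\pmod1,
$$

regarded as a number in $[0,1)$.

Fix $j<s$. The multiset of the $\ell_j$ targets of level $j$ is a union of at most $k^2$ sets, each equally spaced modulo $1$. For $0\le\theta<1$, the number of these targets in $[0,\theta)$ is thus within $k^2$ of $\theta\ell_j$, and so is the number in $[0,\theta]$. Consequently the $i$-th smallest target $\theta_i$ satisfies

$$
|\theta_i-i/\ell_j|\le k^2/\ell_j\le2k^4/n\le\varepsilon.
$$

Assign the $i$-th ladder of level $j$ to the slot with target $\theta_i$, breaking ties arbitrarily.

By Lemma 4(b), the label of this ladder is within $5\varepsilon n$ of $4^{j+1}i$. By Lemma 4(a),

$$
\left|\frac{4^{j+1}i}{n}-\frac{i}{\ell_j}\right|
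=\frac{i}{\ell_j}\left|\frac{4^{j+1}\ell_j}{n}-1\right|\le2\varepsilon.
$$

By Lemma 4(c) and (d), every vertex $v$ of the ladder is within $24\varepsilon n$ of its label. Hence $|v/n-\theta_i|\le32\varepsilon$.

The targets of slots of types $u,u'$ in one block differ by $\lambda_{u'}-\lambda_u$ modulo $1$. Since $64\varepsilon\le\rho$, this proves (6). ∎

## 5. The paths

Let $x$ be regular and balanced. We define a Hamiltonian path $P_x$ by placing the vertices in positions $0,\dots,n-1$ and joining consecutive positions. Vertices of colour $0$ will occupy the even positions.

1. **Leftovers.** Put $L_g$, in order, in positions $0,2,\dots,2^{g+1}-2$. Put $\overline{L_0}\,\overline{L_1}\cdots\overline{L_{g-1}}$, in order, in the odd positions between them. By Lemma 2, colours agree with parities.
2. **Tall ladders.** Next, give each tall ladder of height $h$ its own interval of $2h$ positions. Its $i$-th rung receives the $(2i-1)$-st and $2i$-th positions of that interval.
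3. **Short ladders.** Fill the remaining positions with the blocks of Lemma 7, one after another.

All choices so far, including the orders of the tall ladders and of the blocks, are made once for each shape.

Every rung has now received one even and one odd position. Put its vertex of colour $0$ in the even position and its vertex of colour $1$ in the odd position. This defines $P_x$.

The path has two properties that we need.

**(P1)** Every chain occupies, in order, an arithmetic progression of positions with difference $2$ or $-2$.

It suffices to check this for leftovers and sides of ladders. For leftovers and tall ladders it is immediate. For short ladders it follows from (S2).

**(P2)** Suppose $a,z,b$ occupy three consecutive positions inside the interval of the leftovers, or inside the interval of one tall ladder. Then $z$ is a mate of $a$ or of $b$.

Indeed, the interval of a tall ladder is partitioned into adjacent pairs of mates. By (2), so is the interval of the leftovers once position $0$ is removed.

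## 6. Every union contains a $k$-cycle

**Proposition 8.** *If $x\ne y$ are regular balanced colourings, then $P_x\cup P_y$ contains a cycle of length $k$.*

*Proof.* **Case 1: $x$ and $y$ have the same shape.**

By Lemma 2, the colourings agree on the leftovers. On each ladder they either agree or are complementary. Call the ladder *flipped* in the second case. Then $P_y$ is obtained from $P_x$ by exchanging the two vertices of every rung of every flipped ladder.

Let $p$ be the first position at which the paths differ. It is the leftmost position of a flipped ladder $(A,B)$. Position $0$ holds a leftover vertex, so $p\ge1$. Both paths have the same vertex $c$ in position $p-1$.

Suppose $(A,B)$ is short. By (S1), the vertex $v$ in position $p$ of $P_x$ is in position $p+r$ of $P_y$. The subpath of $P_y$ from $c$ to $v$ has $r+1=k-1$ edges. The edge $cv$ of $P_x$ closes it to a $k$-cycle.

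Suppose $(A,B)$ is tall, so that $h>m$. One of the two paths contains

$$
c,a_1,b_1,a_2,b_2,\dots,a_h,b_h,
$$

and the other contains

$$
c,b_1,a_1,b_2,a_2,\dots,b_h,a_h.
$$

Their union contains the two disjoint paths $a_1,b_2,a_3,\dots$ and $b_1,a_2,b_3,\dots$. Stop both at index $m$. Together with the edges $ca_1$, $cb_1$ and $a_mb_m$, they form a cycle of length $2m+1=k$.

**Case 2: the shapes differ.**

Let $j$ be the lowest level at which an outcome differs. The pairs of level $j$ are the same for both colourings. After exchanging $x$ and $y$ if necessary, some pair $(A,B)$ of level $j$ is a ladder for $x$ and merges for $y$. Put $h=2^j$. Applying (P1) to the chain $A\overline B$ of $y$ gives

$$
\operatorname{dist}_{P_y}(a_{h-i},b_{h-i'})=2(i+i'+1)\qquad(0\le i,i'<h). \tag{7}
$$

**Case 2a: the ladder is tall.** Here $h>m$.

If $m$ is odd, take $i=i'=(m-1)/2$. Then $a_{h-i}b_{h-i'}$ is a rung, and so it is an edge of $P_x$.

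If $m$ is even, note that $P_x$ contains one of the two $A$–$B$ edges between any two consecutive rungs. So it contains an edge $a_{h-i}b_{h-i'}$ with $\{i,i'\}=\{m/2-1,m/2\}$.

In both cases (7) shows that the ends of this edge are at distance $2m=k-1$ in $P_y$. This gives a $k$-cycle.

**Case 2b: the ladder is short.**

Put $a=a_h$ and $b=b_h$. By (S1), the subpath $Q$ of $P_x$ between $a$ and $b$ has $r=k-2$ edges. By (7), $P_y$ contains a subpath $a,z,b$. If $z\notin Q$, these two subpaths form a $k$-cycle. We assume $z\in Q$ and derive a contradiction.

First consider the arrangement for $x$. The set $A\cup B$ is monochromatic under $y$, while $y(z)\ne y(a)$. Hence $z\notin A\cup B$. The subpath $Q$ lies inside the block containing $(A,B)$, so $z$ lies in another slot of that block. Let $u$ be the type of the slot of $(A,B)$, and let $u'\ne u$ be the type of the slot containing $z$. By (6),

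$$
\left\|\frac{z-v}{n}-(\lambda_{u'}-\lambda_u)\right\|\le\rho
\qquad\text{for both }v=a\text{ and }v=b. \tag{8}
$$

The first coordinate of $u$ is $j$.

Now consider the arrangement for $y$. The chain $A\overline B$ is part of a leftover, or part of a side of a ladder of some level $j'>j$.

* Suppose it is part of a leftover or of a tall ladder. By (P2), $z$ is a mate, for $y$, of some $v\in\{a,b\}$. By Lemma 5, $(z-v)/n$ is within $2\rho$ of an element of $\Delta$. Together with (8), this contradicts Lemma 6(i).

* Suppose it is part of a short ladder of level $j'>j$, placed in a slot of type $w$. Then $w\ne u$, because their first coordinates differ. Since $z$ lies between $a$ and $b$ in $P_y$, it lies in a slot of the same block, say of type $w'$. By (6),
$$
\left\|\frac{z-a}{n}-(\lambda_{w'}-\lambda_w)\right\|\le\rho.
$$
If $w'=w$, this and (8) contradict Lemma 6(i) with $\delta=0$. If $w'\ne w$, they contradict Lemma 6(ii).

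Thus $z\notin Q$, which completes the proof. ∎

## 7. Proof of Theorem 1

The upper bound is (1).

Let $n\ge k^{27}$ be odd. By Proposition 8, the paths $P_x$ of the regular balanced colourings are distinct, and every pairwise union contains a $k$-cycle. Lemma 3 and the inequality $\beta(n)\ge2^n/(n+1)$ give

$$
H(n,k)\ge\left(1-2n(n+1)e^{-2n/k^{54}}\right)\beta(n).
$$

If $n$ is even, append a new vertex to every path of a family on $n-1$ vertices. This shows $H(n,k)\ge H(n-1,k)$, and we have $\beta(n)=\beta(n-1)$.

Hence, for every $n\ge k^{60}$,

$$
1-\frac{H(n,k)}{\beta(n)}\le2n(n+1)e^{-2(n-1)/k^{54}}\le e^{-n/k^{54}}.
$$

The last inequality holds because $n/k^{54}\ge n^{1/10}\ge1+\ln\bigl(2n(n+1)\bigr)$ for $n\ge k^{60}\ge5^{60}$. ∎
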